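\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Contact discontinuities via a momentum potential]{A short construction of subsonic contact discontinuities in 2-D infinitely long nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Park constructed steady subsonic Euler flows with a contact discontinuity in a two-dimensional semi-infinite nozzle, for given entropy and transversal velocity at the entrance, and found their behavior at far field. We give a short proof of their theorem. Each streamline is labelled by its height at the entrance, and the transversal momentum equation is integrated by a potential. This turns the free boundary problem into one scalar equation in a fixed half strip, with a zero Dirichlet condition on the contact discontinuity. The implicit function theorem then yields existence and the far-field behavior together. The argument also gives an exponential rate of convergence and uniqueness among small solutions, under weaker assumptions on the data.
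\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The velocity ${\bf u}=(u,v)$, density $\rho$ and pressure $p$ of a steady planar flow of ideal polytropic gas obey \emph{the Euler system}
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\Div(\rho{\bf u})=0,\\
&\Div(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\\
&\Div(\rho{\bf u}B)=0.
\end{aligned}
\right.
\end{equation}
The adiabatic exponent $\gamma>1$ is fixed throughout. The Bernoulli function, the entropy and the sound speed are
\begin{equation*}
B=\frac12|{\bf u}|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}}.
\end{equation*}

\begin{definition}\label{def-cd}
Let a $C^1$ curve $\Gamma$ with unit normal ${\bf n}$ cut a domain into two parts. In each part, let $U=({\bf u},\rho,p)$ be a $C^1$ solution of \eqref{Euler} that is continuous up to $\Gamma$ and has $\rho>0$. The curve $\Gamma$ is a \emph{contact discontinuity} of $U$ if, at every point of $\Gamma$, both traces of ${\bf u}\cdot{\bf n}$ vanish, the traces of $p$ agree, and the traces of ${\bf u}$ differ.
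\end{definition}

Such a $U$ satisfies the Rankine--Hugoniot conditions, so it is a weak solution of \eqref{Euler} in the whole domain.

Our purpose is to give a short proof of the main theorem of Bae and Park \cite{BP}, in which a contact discontinuity separates a subsonic rotational stream from gas at rest. Their proof uses a Helmholtz decomposition and three nested fixed point arguments in cut-off nozzles, for the two potentials, the free boundary and the entropy. A limit in the length of the nozzle follows, and a separate energy estimate gives the far-field behavior. This scheme was extended to axisymmetric flows in \cite{BP3,BY}.

Other work on subsonic contact discontinuities straightens the free boundary by taking the stream function as a coordinate; see \cite{SXC,Bae,CHWX}. In \cite{CXZ,WZ}, this transformation is combined with the implicit function theorem, which matches the two sides after a nonlinear problem has been solved on each. In \cite{CDY}, general upstream profiles are treated through an equation for the height of the streamlines. The formulation nearest to ours is that of Chen, You and Zang \cite{CYZ} for an airfoil in a semi-infinite nozzle. They solve a system for the flow direction and the pressure, first in finite nozzles. As in this paper, the other variables are recovered algebraically, and the coefficients depend on the unknown entrance pressure. In \cite{WZ,CDY,CYZ} both layers move and the incoming mass flux is prescribed, so those results do not contain the theorem of \cite{BP}.

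We also use streamline coordinates, with two choices that shorten the proof. First, a streamline is labelled by its entrance height $s$ instead of the value of the stream function. Although the mass flux is unknown, the domain is then fixed, the entropy is the given function $S_{\rm en}(s)$, and no entrance datum is composed with an unknown map. Second, the unknown is a potential $\phi$ for the transversal momentum equation. Such potentials are classical: they go back to the lift function of Bateman \cite{Bat} and to Martin \cite{Mar}. Here the pressure condition on the free boundary becomes $\phi=0$, and every parallel flow at the background pressure corresponds to $\phi\equiv0$, whatever its entropy. We can therefore solve for $\phi$ directly in a space of exponentially decaying functions. Besides the implicit function theorem, only textbook facts on Poisson's equation are needed.

Section \ref{sec-main} contains the problem and the main theorem (Theorem \ref{main}). In Section \ref{sec-ref} we derive the problem for $\phi$, state its solvability (Theorem \ref{thm-phi}), and deduce Theorem \ref{main}(a). Theorem \ref{thm-phi} is proved in Section \ref{sec-strip}. The far-field behavior and uniqueness are read off in Section \ref{sec-far}.

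\section{Main Theorem}\label{sec-main}
The nozzle is $\mathcal N:=\{(x_1,x_2):x_1>0,\ -1<x_2<1\}$. For $g_D:[0,\infty)\to(-1,1)$, put
\[
\mathcal N_{g_D}^+:=\mathcal N\cap\{x_2>g_D(x_1)\},\qquad \Gamma_{g_D}:=\{x_2=g_D(x_1),\ x_1\ge0\}.
\]
Fix positive constants $u_0,\rho_0^\pm,p_0$ with $u_0<c_0:=(\gamma p_0/\rho_0^+)^{1/2}$. The background flow equals
\[
U_0^+:=(u_0,0,\rho_0^+,p_0)\ \text{ for }x_2>0,\qquad U_0^-:=(0,0,\rho_0^-,p_0)\ \text{ for }x_2<0.
\]
Let $S_0^\pm$ and $B_0^\pm$ be the values of $S$ and $B$ at $U_0^\pm$. As in \cite{BP}, the entrance data are perturbed only for $0\le x_2\le1$, and the gas below the contact discontinuity stays in the state $U_0^-$. What remains to be solved is \cite[Problem 2]{BP}.

\begin{problem}\label{prob}
Given functions $S_{\rm en},v_{\rm en}$ on $[0,1]$, find $g_D$ and a $C^1$ solution $U=(u,v,\rho,p)$ of \eqref{Euler} in $\mathcal N_{g_D}^+$ such that
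\begin{itemize}
\item[(i)] $g_D(0)=0$;
\item[(ii)] $\rho>0$, $|{\bf u}|<c$ and $B=B_0^+$ in $\overline{\mathcal N_{g_D}^+}$;
\item[(iii)] $S=S_{\rm en}$ and $v=v_{\rm en}$ on the entrance $\{0\}\times[0,1]$;
\item[(iv)] $p=p_0$ and ${\bf u}\cdot{\bf n}=0$ on $\Gamma_{g_D}$;
\item[(v)] $v=0$ on the wall $x_2=1$.
\end{itemize}
\end{problem}

A solution with $u>0$, extended by $U_0^-$ below $\Gamma_{g_D}$, is a subsonic weak solution in $\mathcal N$ with contact discontinuity $\Gamma_{g_D}$ in the sense of Definition \ref{def-cd}.

Fix $\alpha\in(0,1)$. We write $\|\cdot\|_{k,\alpha,\Omega}$ for the H\"older norm and $C^{k,\alpha}(\overline\Omega)$ for the space where it is finite, also when $\Omega$ is unbounded. The letter $C$ denotes constants depending only on $U_0^+$ and $\alpha$. We assume that $S_{\rm en}\in C^{1,\alpha}([0,1])$ and
\begin{equation}\label{V}
v_{\rm en}\in\mathcal V:=\{h\in C^{1,\alpha}([0,1]):\ h(0)=h'(0)=h(1)=0\},
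\end{equation}
and we set
\[
\sigma:=\|S_{\rm en}-S_0^+\|_{1,\alpha,(0,1)}+\|v_{\rm en}\|_{1,\alpha,(0,1)}.
\]

\begin{theorem}\label{main}
There are positive constants $\sigma_1,\eta,C$, depending only on $U_0^+$ and $\alpha$, such that the following hold whenever $\sigma\le\sigma_1$.
\begin{itemize}
\item[(a)] (Existence) Problem \ref{prob} has a solution with $u>0$ and
\begin{equation}\label{est}
\|g_D\|_{2,\alpha,\mathbb R^+}+\|U-U_0^+\|_{1,\alpha,\mathcal N_{g_D}^+}\le C\sigma.
\end{equation}
\item[(b)] (Asymptotic state) For every $L\ge0$, this solution satisfies
\begin{equation}\label{decay}
\|g_D'\|_{1,\alpha,(L,\infty)}+\|(v,p-p_0)\|_{1,\alpha,\mathcal N_{g_D}^+\cap\{x_1>L\}}\le C\sigma e^{-L}.
\end{equation}
\item[(c)] (Uniqueness) Any solution of Problem \ref{prob} for which the left side of \eqref{est} is at most $\eta$ coincides with this one.
\end{itemize}
\end{theorem}

\begin{remark}
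Parts (a) and (b) contain \cite[Theorem 2.1]{BP}. The hypotheses there are stronger: $S_{\rm en}-S_0^+$ is measured in $C^{2,\alpha}$, and $v_{\rm en}$ vanishes near both endpoints. The conclusions there are \eqref{est} and the convergence of $(v,p-p_0)$ to zero in $C^1(\{x_1>L\})$ as $L\to\infty$, the norm being taken on each side of the discontinuity. Below $\Gamma_{g_D}$ these two functions vanish identically. Part (c) is an addition and is not used for (a) or (b).
\end{remark}

\section{Reformulation of Problem \ref{prob} via a momentum potential}\label{sec-ref}
Let $Q:=(0,\infty)\times(0,1)$, with coordinates $(x,s)$. The streamline entering at height $s$ will be the graph $x_2=Y(x_1,s)$, and $m(s)$ will be the value of $\rho u$ at its initial point. Set
\[
T(x,s):=(x,Y(x,s)).
\]
We use the same letter for a flow variable and its composition with $T$. Subscripts $x$ and $s$ denote derivatives in $Q$.

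\begin{lemma}\label{lem-coord}
Let $Y\in C^2(\overline Q)$ with $Y_s>0$, and let $U\in C^1(T(\overline Q))$ with $u,\rho,p>0$ and $B=B_0^+$. Suppose that, for some function $m=m(s)$,
\begin{equation}\label{Y}
Y_x=\frac vu,\qquad Y_s=\frac{m}{\rho u}.
\end{equation}
Then $U$ solves \eqref{Euler} if and only if
\begin{equation}\label{red}
mv_x+p_s=0\quad\text{and}\quad S_x=0.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $Y_s\partial_{x_1}=Y_s\partial_x-Y_x\partial_s$ and $Y_s\partial_{x_2}=\partial_s$. Hence, for any $C^1$ function $F$,
\[
Y_s\Div(\rho{\bf u}F)=(Y_s\rho uF)_x+\big(\rho(v-uY_x)F\big)_s=mF_x.
\]
Taking $F=1$ and $F=B$, we see that the first and last equations of \eqref{Euler} always hold. After multiplication by $Y_s$, the left sides of the two momentum equations are
\[
M_1=mu_x+Y_sp_x-Y_xp_s,\qquad M_2=mv_x+p_s.
\]
By \eqref{Y} and the identity $0=B_x=uu_x+vv_x+\frac{p_x}{\rho}+\frac{\rho^{\gamma-1}}{\gamma-1}S_x$,
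\[
uM_1+vM_2=m\Big(uu_x+vv_x+\frac{p_x}\rho\Big)=-\frac{m\rho^{\gamma-1}}{\gamma-1}S_x.
\]
Since $u,m>0$, the lemma follows.
\end{proof}

The definitions of $S$ and $B$, with $B=B_0^+$ and $u>0$, express $\rho$, $u$ and $1/(\rho u)$ as functions of $(p,v,S)$:
\[
\hat\rho:=\Big(\frac pS\Big)^{1/\gamma},\qquad
\hat u:=\Big(2B_0^+-v^2-\frac{2\gamma p}{(\gamma-1)\hat\rho}\Big)^{1/2},\qquad
J:=\frac1{\hat\rho\hat u}.
\]
These are real analytic near $(p_0,0,S_0^+)$. From $\hat\rho_p=c^{-2}$, $\hat u_p=-1/(\hat\rho\hat u)$ and $\hat u_v=-v/\hat u$ we get
\begin{equation}\label{J}
J_p=\frac{1}{\hat\rho^2\hat u^3}\Big(1-\frac{\hat u^2}{c^2}\Big),\qquad J_v=\frac{v}{\hat\rho\hat u^3}.
\end{equation}

For small $\sigma$ and small $\phi\in C^{2,\alpha}(\overline Q)$, define in turn
\begin{equation}\label{state}
\begin{aligned}
p&:=p_0-\phi_x,&\qquad m(s)&:=1/J\big(p(0,s),v_{\rm en}(s),S_{\rm en}(s)\big),\\
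v&:=\phi_s/m,& (\rho,u)&:=(\hat\rho,\hat u)\big(p,v,S_{\rm en}(s)\big).
\end{aligned}
\end{equation}
Then $B=B_0^+$, $S=S_{\rm en}(s)$ and \eqref{red} hold for every $\phi$. It remains to impose the integrability condition for \eqref{Y} and the boundary conditions:
\begin{equation}\label{bvp}
\left\{
\begin{aligned}
\mathcal E:=\Big(\frac vu\Big)_s-\Big(\frac m{\rho u}\Big)_x&=0&&\text{in }Q,\\
\phi_s&=mv_{\rm en}&&\text{on }x=0,\\
\phi&=0&&\text{on }s=0,\\
\phi_s&=0&&\text{on }s=1.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{thm-phi}
There are positive constants $\sigma_*,r,C$, depending only on $U_0^+$ and $\alpha$, such that for $\sigma\le\sigma_*$ the problem \eqref{state}--\eqref{bvp} has exactly one solution with $\|\phi\|_{2,\alpha,Q}\le r$. This solution satisfies
\begin{equation}\label{est-phi}
\|e^x\phi\|_{2,\alpha,Q}\le C\sigma.
\end{equation}
\end{theorem}

Before proving this theorem, we recover the flow from it.

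\begin{proof}[{\bf Proof of Theorem \ref{main}(a)}]
Let $\phi$ be given by Theorem \ref{thm-phi}. For small $\sigma$, \eqref{state} and \eqref{est-phi} yield
\begin{equation}\label{est-Q}
\|(m,u,\rho)-(\rho_0^+u_0,u_0,\rho_0^+)\|_{1,\alpha,Q}+\|e^x(v,p-p_0)\|_{1,\alpha,Q}\le C\sigma.
\end{equation}
In particular $u,\rho,p>0$ and $|{\bf u}|<c$ if $\sigma_1$ is small. The boundary conditions in \eqref{bvp} give
\begin{equation}\label{bc}
v(0,s)=v_{\rm en}(s),\qquad p(x,0)=p_0,\qquad v(x,1)=0.
\end{equation}
The first of these and \eqref{state} show that $m(s)=(\rho u)(0,s)$. Define
\begin{equation}\label{defY}
Y(x,s):=s+\int_0^x\frac vu(t,s)\,dt,\qquad g_D:=Y(\cdot,0).
\end{equation}
Since $\mathcal E=0$,
\[
Y_s=1+\int_0^x\Big(\frac m{\rho u}\Big)_x(t,s)\,dt=\frac m{\rho u},
\]
so \eqref{Y} holds. Moreover $Y(x,1)=1$ by \eqref{bc}. Together with \eqref{est-Q}, this gives $\|Y-s\|_{2,\alpha,Q}\le C\sigma$.

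Choose $\sigma_1$ so small that $|DT-I|\le\frac12$. As $Q$ is convex, $T$ is then a bi-Lipschitz $C^{2,\alpha}$ diffeomorphism of $\overline Q$ onto $\overline{\mathcal N_{g_D}^+}$. It preserves the first coordinate, so the chain rule gives
\begin{equation}\label{transfer}
\|F\circ T^{-1}\|_{1,\alpha,\mathcal N_{g_D}^+\cap\{x_1>L\}}\le C\|F\|_{1,\alpha,Q\cap\{x>L\}}\qquad\text{for all }L\ge0.
\end{equation}
By Lemma \ref{lem-coord}, $U:=(u,v,\rho,p)\circ T^{-1}$ solves \eqref{Euler}. Condition (ii) of Problem \ref{prob} has been checked. The other conditions follow from \eqref{bc}, $S=S_{\rm en}(s)$, $Y(0,s)=s$ and $g_D'=(v/u)(\cdot,0)$. Finally, \eqref{est} follows from the bound for $Y-s$, from \eqref{est-Q}, and from \eqref{transfer} with $L=0$.
\end{proof}

\section{Boundary value problems in the half strip}\label{sec-strip}

\subsection{The linear problem}
Set
\[
\beta:=1-u_0^2/c_0^2\in(0,1),\qquad \mathcal L:=\beta\partial_{xx}+\partial_{ss}.
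\]
For $\delta\in\{0,1\}$, let $C^{k,\alpha}_\delta$ be the Banach space of functions on $\overline Q$ with finite norm $\|e^{\delta x}f\|_{k,\alpha,Q}$. The weight $\delta=1$ serves for existence and decay, and $\delta=0$ only for uniqueness. With $\mathcal V$ from \eqref{V}, define the closed subspaces
\begin{align*}
\mathcal X_\delta&:=\{\phi\in C^{2,\alpha}_\delta:\ \phi(\cdot,0)=0,\ \phi_s(\cdot,1)=0,\ \phi_s(0,\cdot)\in\mathcal V\},\\
\mathcal Z_\delta&:=\{f\in C^{0,\alpha}_\delta:\ f(0,0)=0\}.
\end{align*}
Every $\phi\in\mathcal X_\delta$ satisfies
\begin{equation}\label{corner}
\phi_s=\phi_{ss}=\phi_{xx}=0\quad\text{at }(0,0).
\end{equation}

\begin{lemma}\label{lem-lin}
For $\delta\in\{0,1\}$, the map $\phi\mapsto(\mathcal L\phi,\phi_s(0,\cdot))$ is an isomorphism of $\mathcal X_\delta$ onto $\mathcal Z_\delta\times\mathcal V$.
\end{lemma}

The condition $f(0,0)=0$ is the usual compatibility condition at a right angle; compare \cite{Vol}. We prove the lemma by reflection and a barrier, two standard devices also used in \cite{BP}. Write $R_\ell(t):=(t-\ell,t+\ell)\times(0,2)$. Since $\mathcal L$ is the Laplacian after a rescaling of $x$, we have the maximum principle and the following two facts \cite[Theorems 4.3, 4.6 and 4.11]{GT}.
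\begin{itemize}
\item If $R$ is a rectangle and $F\in C^{0,\alpha}(\overline R)$, there is a unique $w\in C^2(R)\cap C^0(\overline R)$ with $\mathcal Lw=F$ in $R$ and $w=0$ on $\partial R$.
\item If $w\in C^2(R_2(t))\cap C^0(\overline{R_2(t)})$ vanishes for $s=0,2$ and $\mathcal Lw\in C^{0,\alpha}(\overline{R_2(t)})$, then
\begin{equation}\label{schauder}
\|w\|_{2,\alpha,R_1(t)}\le C\Big(\sup_{R_2(t)}|w|+\|\mathcal Lw\|_{0,\alpha,R_2(t)}\Big).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem-lin}]
The map is bounded, and takes values in $\mathcal Z_\delta\times\mathcal V$ by \eqref{corner}. By the open mapping theorem, it suffices to show that it is bijective. For $|\lambda|\le1$ and $0\le s\le2$, the function $b_\lambda:=e^{\lambda x}\cos(s-1)$ satisfies
\begin{equation}\label{barrier}
b_\lambda\ge\tfrac12e^{\lambda x},\qquad \mathcal Lb_\lambda=(\beta\lambda^2-1)b_\lambda\le-(1-\beta)b_\lambda.
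\end{equation}

{\bf 1.} \emph{Injectivity.} Let $\phi$ lie in the kernel, and reflect it evenly across $s=1$. We obtain a bounded $C^2$ solution of $\mathcal L\phi=0$ in $(0,\infty)\times(0,2)$ that vanishes on the whole boundary. For any $\varepsilon>0$, the maximum principle in $(0,n)\times(0,2)$ gives $|\phi|\le\varepsilon b_1$ there, for all large $n$. Hence $\phi=0$.

{\bf 2.} \emph{Removal of the entrance values.} Let $(f,h)\in\mathcal Z_\delta\times\mathcal V$. Define $k\in C^{2,\alpha}([0,1])$ by
\[
\beta k''=f(0,\cdot)-h',\qquad k(0)=k'(1)=0.
\]
Since also $k''(0)=0$, it extends to a function in $C^{2,\alpha}(\mathbb R)$ that is odd about $s=0$ and even about $s=1$. Take a smooth $\chi(x)$ that equals $1$ near $x=0$ and vanishes for $x\ge1$, and put
\[
\Psi(x,s):=\chi(x)\Big(\int_0^sh(t)\,dt+\frac{k(s+x)+k(s-x)}2-k(s)\Big).
\]
The symmetries of $k$ and $h(1)=0$ give $\Psi(x,0)=\Psi_s(x,1)=0$. On $x=0$ we have $\Psi_s=h$ and $\mathcal L\Psi=\beta k''+h'=f$. Thus $\Psi\in\mathcal X_\delta$, and $F:=f-\mathcal L\Psi\in C_\delta^{0,\alpha}$ vanishes on $x=0$.

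{\bf 3.} \emph{Surjectivity.} Extend $F$ to $\mathbb R\times[0,2]$, oddly in $x$ and evenly about $s=1$. Because $F(0,\cdot)=0$, the extension is H\"older continuous, and there is $K$ with
\[
\|F\|_{0,\alpha,R_2(t)}\le Ke^{-\delta|t|}\le Ke^{-\delta t}\qquad\text{for all }t\in\mathbb R.
\]
Let $w_n$ solve $\mathcal Lw_n=F$ in $R_n(0)$ with zero boundary values. By uniqueness, $w_n$ has the two symmetries of $F$. By \eqref{barrier} and the maximum principle, $|w_n|\le\frac{2K}{1-\beta}b_{-\delta}$. So \eqref{schauder} gives
\[
\|w_n\|_{2,\alpha,R_1(t)}\le CKe^{-\delta t}\qquad\text{for }|t|\le n-2.
\]
A subsequence converges in $C^2$ on compact subsets of $\mathbb R\times[0,2]$. The limit $w$ solves $\mathcal Lw=F$, vanishes on $s=0$, and obeys the same bound for all $t$. By symmetry, $w(0,s)=0$ and $w_s(x,1)=0$. Hence $\phi:=\Psi+w|_{\overline Q}$ belongs to $\mathcal X_\delta$ and is mapped to $(f,h)$.
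\end{proof}

\subsection{Proof of Theorem \ref{thm-phi}}
Regard $d:=(S_{\rm en}-S_0^+,v_{\rm en})$ as a point of the Banach space $\mathcal D:=C^{1,\alpha}([0,1])\times\mathcal V$, so that $\|d\|=\sigma$. For $(\phi,d)$ near the origin of $\mathcal X_\delta\times\mathcal D$, define
\[
\mathcal F(\phi,d):=\big(\mathcal E,\ \phi_s(0,\cdot)-mv_{\rm en}\big).
\]
Since $m$ and $S_{\rm en}$ do not depend on $x$, \eqref{state} gives
\begin{equation}\label{quasi}
\mathcal E=a_1\phi_{xx}+a_2\phi_{xs}+(a_3\phi_s)_s,\qquad
(a_1,a_2,a_3):=\Big(mJ_p,\,-J_v,\,\frac1{mu}\Big),
\end{equation}
where $J_p$ and $J_v$ are evaluated at $(p,v,S_{\rm en})$.

{\bf 1.} \emph{$\mathcal F$ is smooth.} The spaces $C^{1,\alpha}([0,1])$ and $C^{1,\alpha}(\overline Q)$ are Banach algebras, so substitution into a convergent power series is a smooth map on a small ball. The quantities in \eqref{state} and the $a_i$ are built from $(\phi,d)$ by such substitutions and by bounded linear maps. They are therefore smooth functions of $(\phi,d)$ with values in the unweighted spaces $C^{1,\alpha}$. The expression for $\mathcal E$ in \eqref{quasi} is a bounded bilinear map of $(a,\phi)\in C^{1,\alpha}(\overline Q)^3\times C_\delta^{2,\alpha}$ into $C_\delta^{0,\alpha}$. Thus $\mathcal F$ is smooth with values in $C_\delta^{0,\alpha}\times C^{1,\alpha}([0,1])$.

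{\bf 2.} \emph{$\mathcal F$ takes values in $\mathcal Z_\delta\times\mathcal V$.} At the corner $(0,0)$ we have $v=0$ by \eqref{corner}, hence $a_2=0$ by \eqref{J}. The other two terms of $\mathcal E$ vanish there by \eqref{corner}, so $\mathcal E\in\mathcal Z_\delta$. Also $mv_{\rm en}\in\mathcal V$, because $\mathcal V$ is an ideal of $C^{1,\alpha}([0,1])$.

{\bf 3.} \emph{Conclusion.} At $(\phi,d)=(0,0)$ we have $\mathcal F=0$, and \eqref{J} gives $(a_1,a_2,a_3)=(\beta,0,1)/(\rho_0^+u_0^2)$. Therefore
\[
D_\phi\mathcal F(0,0)\,\zeta=\Big(\frac{\mathcal L\zeta}{\rho_0^+u_0^2},\ \zeta_s(0,\cdot)\Big),
\]
which is an isomorphism by Lemma \ref{lem-lin}. The implicit function theorem provides $r_\delta,C_\delta>0$ such that, for all small $d$, the equation $\mathcal F(\phi,d)=0$ has exactly one solution $\phi^{(\delta)}$ with $\|\phi^{(\delta)}\|_{\mathcal X_\delta}\le r_\delta$. It depends smoothly on $d$ and vanishes for $d=0$, so $\|\phi^{(\delta)}\|_{\mathcal X_\delta}\le C_\delta\sigma$. The map $\mathcal F$ and the spaces depend only on $U_0^+$, $\alpha$ and $\delta$, hence so do these constants and the required smallness of $d$.

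The function $\phi^{(1)}$ solves \eqref{bvp} and satisfies \eqref{est-phi}. Put $r:=r_0$, and take $\sigma_*$ so small that $\|\phi^{(1)}\|_{2,\alpha,Q}\le r$. Any solution of \eqref{bvp} with $\|\phi\|_{2,\alpha,Q}\le r$ lies in $\mathcal X_0$, since $mv_{\rm en}\in\mathcal V$, and so equals $\phi^{(0)}$. This proves uniqueness. \qed

\section{Far-field behavior and uniqueness in the nozzle $\mathcal N$}\label{sec-far}

\subsection{Proof of Theorem \ref{main}(b)}
By \eqref{est-Q},
\[
\|(v,\ p-p_0,\ v/u)\|_{1,\alpha,Q\cap\{x>L\}}\le C\sigma e^{-L}.
\]
Now \eqref{decay} follows from \eqref{transfer} and $g_D'=(v/u)(\cdot,0)$. \qed

\subsection{Proof of Theorem \ref{main}(c)}
Let $(g_D,U)$ be any solution for which the left side of \eqref{est} is at most $\eta$. For small $\eta$, the functions $u,\rho,p$ have positive lower bounds. By conservation of mass and the slip condition, the function
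\[
\psi(x_1,x_2):=\int_1^{x_2}(\rho u)(x_1,t)\,dt
\]
has gradient $(-\rho v,\rho u)$. It is thus constant on the wall and on $\Gamma_{g_D}$, and $\partial_{x_2}\psi>0$. The equation $\psi(x,Y(x,s))=\psi(0,s)$ therefore defines a $C^2$ function $Y$ on $\overline Q$ with
\[
Y(0,s)=s,\qquad Y(x,0)=g_D(x),\qquad Y(x,1)=1.
\]
Differentiation gives \eqref{Y} with $m(s):=(\rho u)(0,s)$. From \eqref{Y} we get first $|DT|\le C$ and then $|D^2T|\le C$. Hence $\|U\circ T-U_0^+\|_{1,\alpha,Q}\le C\eta$.

By Lemma \ref{lem-coord}, $S=S_{\rm en}(s)$ and $mv_x=-p_s$. Since $p(x,0)=p_0$, the function
\[
\phi(x,s):=\int_0^sm(t)v(x,t)\,dt
\]
has gradient $(p_0-p,mv)$, and so $\|\phi\|_{2,\alpha,Q}\le C\eta$. The relations \eqref{state} hold by conditions (ii) and (iii) of Problem \ref{prob}. Moreover $\phi$ solves \eqref{bvp}: we have $\mathcal E=Y_{xs}-Y_{sx}=0$, and the boundary conditions follow from (iii), (v) and the definition of $\phi$. Choose $\eta$ with $C\eta\le r$. Then $\phi$ is the solution of Theorem \ref{thm-phi}, and it determines $(g_D,U)$ through \eqref{state} and \eqref{defY}. \qed

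\end{document}
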